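\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\fp}{\mathop{\mathrm{fp}}\!\int}
\newcommand{\HA}{\langle\mathrm{H1}\rangle}
\newcommand{\HB}{\langle\mathrm{H2}\rangle}
\newcommand{\HC}{\langle\mathrm{H3}\rangle}
\newenvironment{Hypothesis}[1]
{\begin{description}\item[$#1$]\itshape}{\end{description}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\begin{document}

\title{\textbf{Stable and unstable wormholes\\
supported by a phantom scalar field}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Static wormholes held open by a minimally coupled phantom scalar field
are expected to be radially unstable, whatever the potential.
We disprove this. We construct a smooth potential and a spherically
symmetric wormhole with two anti-de Sitter ends which is linearly stable
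under radial perturbations. Its counterpart with a toroidal throat has
no exponentially growing mode at all, radial or not.

We also prove the expected instability, for any potential and any
asymptotics, when the scalar field has no critical point.
The $e$-folding time is then always shorter than the radius of the throat.
\end{abstract}

\section{Introduction}

Let $W\in C^\infty(\R)$, and let a four-dimensional Lorentzian metric~$g$
and a real function~$\phi$ satisfy
\begin{equation}\label{EKG}
  \mathrm{Ric}=-2\,d\phi\otimes d\phi-2W(\phi)\,g\,,
  \qquad \Box_g\phi=W_\phi(\phi)\,.
\end{equation}
These are the Einstein equations with a \emph{phantom} scalar field,
whose stress tensor is the usual one with the opposite sign.
We study the linear stability of static solutions
\begin{equation}\label{metric}
  g=e^{2a(z)}(-dt^2+dz^2)+e^{2b(z)}\gamma\,,\qquad \phi=\phi(z)\,,
\end{equation}
on $\R\times I\times\Sigma$. Here $I\ni0$ is an open interval, and
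$(\Sigma,\gamma)$ is either a round sphere of curvature $K>0$ or a flat
torus, for which $K=0$. We put $r:=e^b$ and $c:=a-b$, and speak of a
\emph{wormhole} with throat at $z=0$ if
\begin{Hypothesis}{\HA}
$a,b,\phi\in C^\infty(I)$, the pair \eqref{metric} solves \eqref{EKG},
and $r$ has a strict minimum at $z=0$.
\end{Hypothesis}

The first examples, with $W=0$, were found in 1973 by Ellis~\cite{E} and
Bronnikov~\cite{B}, and they remain the standard model of a traversable
wormhole. Shinkai and Hayward~\cite{SH} observed an instability
numerically, and Gonz\'alez, Guzm\'an and Sarbach~\cite{GGS} proved that
each of these solutions has an exponentially growing radial mode.
It is natural to ask whether a potential can remove this mode.
Bronnikov, Konoplya and Zhidenko~\cite{BKZ} found it numerically in a
family with one flat and one anti-de Sitter end. Cremona, Pizzocchero and
Sarbach~\cite{CPS} proved its existence in a family with two anti-de
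Sitter ends, and posed the problem of finding a linearly stable, static,
spherically symmetric wormhole in general relativity. The general
expectation, recently restated in~\cite{BIK}, is that throats supported by
phantom scalars are unstable.

Radial stability has been obtained for other sources: thin
shells~\cite{PV}, a fluid of negative density together with an
electromagnetic field~\cite{BLNS} (where axial perturbations are also
treated), and scalars whose kinetic term changes sign~\cite{TG}.
For~\eqref{EKG} itself we know of neither a stable wormhole nor an
instability theorem valid for general~$W$. This paper gives both.

By a \emph{perturbation} we mean a smooth solution $(\delta g,\delta\phi)$
of the linearization of~\eqref{EKG}. It is \emph{pure gauge} if it is the
Lie derivative of $(g,\phi)$ along a smooth vector field.
It is \emph{radial} if
\[
  \delta g=\delta g_{tt}\,dt^2+2\,\delta g_{tz}\,dt\,dz
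  +\delta g_{zz}\,dz^2+2\beta r^2\gamma\,,
\]
where the coefficients and $\delta\phi$ depend on $(t,z)$ only.
Wherever $\phi'\neq0$, a radial perturbation has the gauge-invariant
amplitude
\begin{equation}\label{u}
  u:=e^{-c}\Big(\beta-\frac{b'}{\phi'}\,\delta\phi\Big),
\end{equation}
which measures the change in area of the level surfaces of~$\phi$.
Our stable wormholes are of the following type.
\begin{Hypothesis}{\HB}
$I=(-L,L)$ is bounded and $a,b,\phi$ are even. The functions $c$, $\phi$
and $1/r$ extend smoothly to $[-L,L]$, and $1/r$ has simple zeros
at~$\pm L$. The only zero of $\phi'$ in $[-L,L]$ is $z=0$, and it is simple.
\end{Hypothesis}
Thus $r^{-2}g$ is smooth up to the timelike boundaries $z=\pm L$, and both
ends are asymptotically locally anti-de Sitter. We impose Dirichlet
conditions there. Namely, a perturbation is \emph{admissible} if
$r^{-2}\delta g$ and $r^2\delta\phi$ extend smoothly to $z=\pm L$ and the
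tangential components of $r^{-2}\delta g$ vanish there.

\begin{Theorem}\label{Thm.stable}
For every sufficiently small $K\geq0$ there are a potential
$W\in C^\infty(\R)$ and a wormhole satisfying $\HA$ and $\HB$ with the
following properties.
\begin{itemize}
\item[\emph{(i)}]
For every admissible radial perturbation, $u$ is bounded on $\R\times I$.
If $u=0$, the perturbation is pure gauge.
\item[\emph{(ii)}]
Let $K=0$ and let $\mathbf{x}$ denote flat coordinates on the torus.
Every admissible perturbation which depends on $(t,\mathbf{x})$ through a
factor $e^{i(\kappa\cdot\mathbf{x}-\omega t)}$, with $\kappa\in\R^2$ and
$\omega\in\mathbb{C}\setminus\R$, is pure gauge.
\end{itemize}
\end{Theorem}

For $K>0$, part~(i) refutes the expected radial instability. As far as we
know, part~(ii) is the first proof that a smooth wormhole in classical
general relativity is mode stable under all perturbations.
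We make no claim about non-radial perturbations of the spherical example,
so the problem of~\cite{CPS} is solved for the class of perturbations
studied there, but not beyond it.

In these solutions the scalar field turns back at the throat.
Some critical point is indispensable:

\begin{Theorem}\label{Thm.unstable}
Assume $\HA$, $K>0$ and $\phi'\neq0$ on~$I$. Then there is a radial
perturbation proportional to $e^{\lambda t}$, not pure gauge, with
$\lambda>0$ and
\[
  \lambda^2>c'(0)^2+Ke^{2c(0)}\,.
\]
It has finite energy near both ends of~$I$ and satisfies the Dirichlet
condition there, in the sense of Section~\ref{Sec.monotone}.
In particular, its $e$-folding proper time $e^{a(0)}/\lambda$ at the throat
is smaller than the areal radius $r(0)/\sqrt K$.
\end{Theorem}

This covers the static wormholes of~\cite{GGS,BKZ,CPS} at once.
It also gives a general upper bound for the time scale, which
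in~\cite{GGS} was found to be of the order of the throat radius.

Both theorems are obtained from a Sturm--Liouville operator whose weight
has a pole at the throat. The operator is symmetric for an indefinite
inner product defined by Hadamard's finite part, a device used for
singular Schr\"odinger operators by Grinevich and Novikov~\cite{GN}.
The product has one negative direction. We build a profile for which an
eigenvalue of negative type and one of positive type both lie just above
zero, and this yields a positive conserved energy.

Section~\ref{Sec.pre} introduces the operator. A sufficient condition for
stability is proved in Section~\ref{Sec.crit} and realized in
Section~\ref{Sec.constr}, which completes the proof of
Theorem~\ref{Thm.stable}. Section~\ref{Sec.monotone} contains the proof of
Theorem~\ref{Thm.unstable}, and Section~\ref{Sec.rem} lists what remains
open. The linearized equations are derived in the appendix.

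A prime always stands for $\partial_z$. Other derivatives are written as
subscripts. For a Hermitian form~$N$ we abbreviate $N(f):=N(f,f)$.

\section{Preliminaries}\label{Sec.pre}

\subsection{The static equations}

For~\eqref{metric}, the Einstein equations in~\eqref{EKG} are equivalent to
\begin{equation}\label{static}
\begin{gathered}
  b''+b'^2-2a'b'=\phi'^2\,,\qquad c''+2b'c'=-Ke^{2c}\,,\\
  b''+2b'^2=Ke^{2c}+2e^{2a}W(\phi)\,.
\end{gathered}
\end{equation}
By the Bianchi identity they imply the scalar equation wherever
$\phi'\neq0$. In terms of the coordinate $x:=\int_0^ze^{2a}$ and of
$A:=e^{2a}$, $B:=e^{2c}=A/r^2$, they read
\begin{equation}\label{static.x}
  r_{xx}=r\phi_x^2\,,\qquad (r^4B_x)_x=-2K\,,\qquad
  (Arr_x)_x=K+2r^2W(\phi)\,.
\end{equation}
In particular $r$ is convex in~$x$. Under $\HA$, therefore, $zb'(z)>0$ for
$z\neq0$.

\subsection{The master operator}

We define
\begin{equation}\label{H}
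  \mu:=e^{2a}\,\frac{\phi'^2}{b'^2}\,,\qquad G:=c'^2+Ke^{2c}\,,\qquad
  Hf:=-\frac{(\mu f')'}{\mu}-Gf\,.
\end{equation}
Up to the factor~$B$, the same weight appears in~\cite{TG}.
From~\eqref{static} we get
\begin{equation}\label{identities}
  G'=-4b'c'^2\,,\qquad (e^{2a}/b')'=e^{2a}-\mu\,.
\end{equation}

Suppose that $\HB$ holds. By~\eqref{static.x}, $b'$ has a zero of order
exactly three at the throat. Since $\mu=e^{2c}\phi'^2/((1/r)')^2$, the
function $z^4\mu$ is smooth, even and positive on $[-L,L]$.
The function $G$ is smooth there too. For an admissible radial
perturbation, $u$ is smooth on $\R\times[-L,L]$, and it vanishes at
$z=\pm L$ because $b'/r^2=-(1/r)(1/r)'$.

The next lemma, proved in the appendix, relates $H$ to~\eqref{EKG}.

\begin{Lemma}\label{Lem.master}
Assume $\HA$, and let $\phi'\neq0$ for $z\neq0$.
\begin{itemize}
\item[\emph{(i)}]
For every radial perturbation, $v:=u_t$ satisfies $v_{tt}+Hv=0$ for $z\neq0$.
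\item[\emph{(ii)}]
If $\HB$ holds, a radial perturbation with $u=0$ is pure gauge.
\item[\emph{(iii)}]
Let $\phi'(0)\neq0$. If $u$ and $u'/b'$ are smooth on $\R\times I$ and
$u_{tt}+Hu=0$ for $z\neq0$, then $u$ is the amplitude of a radial
perturbation. If $u$ is proportional to $e^{\lambda t}$, so is the
perturbation.
\end{itemize}
\end{Lemma}

\section{A criterion for stability}\label{Sec.crit}

In this section $\HA$ and $\HB$ are in force. If $z^nf$ is smooth on
$[-L,L]$ for some integer~$n$, we denote by $\fp f$ the constant term in
the expansion of $\int_{\epsilon<|z|<L}f$ as $\epsilon\to0$.
Since $f(\epsilon)-f(-\epsilon)$ expands in odd powers of~$\epsilon$,
\begin{equation}\label{parts}
  \fp f'=f(L)-f(-L)\,.
\end{equation}
On the space
\[
  \D:=\{f\in C^\infty([-L,L])\ |\ f'(0)=0,\ f(\pm L)=0\}
\]
we consider the Hermitian forms
\[
  N(f,h):=\fp\mu f\bar h\,,\qquad
  Q(f,h):=\fp\mu\,(f'\bar h'-Gf\bar h)\,.
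\]
By~\eqref{parts}, $Q(f,h)=N(Hf,h)$. The criterion is
\begin{Hypothesis}{\HC}
There are numbers $0<E_1<E_2$ and real functions $y_1,y_2\in\D$ such that
$Hy_j=E_jy_j$ and $y_j(0)=1$ for $j=1,2$, $y_1>0$ on $(-L,L)$, and
$N(y_2)<0$.
\end{Hypothesis}
Given $\HC$, we put $n:=-N(y_2)$ and $\xi(f):=-N(f,y_2)/n$, and we reverse
the sign of both forms along~$y_2$:
\[
  \tilde N(f):=N(f)+2n|\xi(f)|^2\,,\qquad
  \tilde Q(f):=Q(f)+2nE_2|\xi(f)|^2\,.
\]

\begin{Lemma}\label{Lem.positive}
Assume $\HA$--$\HC$. Then $\tilde N$ is positive definite on~$\D$, and
there is a constant~$C$ such that
\[
  \tilde Q(f)\geq E_1\tilde N(f)\,,\qquad
  \sup|f|^2\leq C\,\tilde Q(f)\qquad\mbox{for all } f\in\D\,.
\]
If $f,Hf,h\in\D$, then $\tilde Q(f,h)=\tilde N(Hf,h)$. Consequently, every
eigenvalue of~$H$ on~$\D$ lies in $[E_1,\infty)$.
\end{Lemma}
\begin{proof}
Write $f=\xi y_2+w$ with $\xi=\xi(f)$. Then $N(w,y_2)=Q(w,y_2)=0$, so
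\begin{equation}\label{split}
  \tilde N(f)=N(w)+n|\xi|^2\,,\qquad \tilde Q(f)=Q(w)+nE_2|\xi|^2\,.
\end{equation}
The function $w-w(0)y_2$ is $O(z^2)$, so no finite part is needed for it.
By orthogonality,
\begin{equation}\label{Nw}
  N(w)=\int\mu\,|w-w(0)y_2|^2+n|w(0)|^2\,.
\end{equation}
Hence $\tilde N$ is positive definite.

Let $Q_1:=Q-E_1N$. The zeros of $y_1$ at $\pm L$ are simple, so any
$h\in\D$ can be written as $h=y_1\rho$ with $\rho\in C^\infty([-L,L])$ and
$\rho'(0)=0$. The identity
\[
  \mu\big(|h'|^2-(G+E_1)|h|^2\big)
  =\mu y_1^2|\rho'|^2+\big(\mu y_1y_1'|\rho|^2\big)'
\]
and~\eqref{parts} give $Q_1(h)=\fp\mu y_1^2|\rho'|^2$. If $\rho''(0)=0$,
this is an ordinary integral and is non-negative. Since
$Q_1(y_2)=-n(E_2-E_1)<0$, we must have $(y_2/y_1)''(0)\neq0$. We may
therefore write $w=\theta y_2+y_1\rho$ with $\theta\in\mathbb{C}$ and
$\rho''(0)=0$. Using orthogonality again,
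\begin{equation}\label{Qw}
  Q_1(w)=\int\mu y_1^2|\rho'|^2+n(E_2-E_1)|\theta|^2\,.
\end{equation}
Together with~\eqref{split}, this proves $\tilde Q\geq E_1\tilde N$.

By \eqref{split}--\eqref{Qw}, a multiple of $\tilde Q(f)$ bounds $|\xi|^2$,
$|w(0)|^2$, $|\theta|^2$ and $\int\mu y_1^2|\rho'|^2$. Now
$f=(\xi+\theta)y_2+y_1\rho$ and $\rho(0)=w(0)-\theta$. The function
$y_1(z)^2\int_0^z(\mu y_1^2)^{-1}$ is bounded, so the Schwarz inequality
applied to $\rho(z)-\rho(0)$ gives the estimate of $\sup|f|$.

Finally, if $Hf\in\D$, then $N(Hf,y_2)=Q(f,y_2)=E_2N(f,y_2)$. Thus
$\xi(Hf)=E_2\xi(f)$, and $\tilde Q(f,h)=\tilde N(Hf,h)$ follows.
\end{proof}

\begin{Proposition}\label{Prop.stable}
Assume $\HA$--$\HC$. Then statement \emph{(i)} of Theorem~\ref{Thm.stable}
holds. If in addition $K=0$ and $c=0$, so does statement~\emph{(ii)}.
\end{Proposition}
\begin{proof}
\emph{ad}~(i).
The function $v=u_t$ is smooth on $\R\times[-L,L]$, vanishes at $\pm L$,
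and solves $v_{tt}+Hv=0$. The pole of $\mu'/\mu$ forces $v'(t,0)=0$.
Hence $v(t)$ and all its time derivatives lie in~$\D$. The forms are
continuous in the $C^\infty$ topology, so by Lemma~\ref{Lem.positive} the
energy $\mathcal{E}:=\tilde N(v_t)+\tilde Q(v)$ is constant.
The function $f:=u(t)-u(0)=\int_0^tv$ lies in~$\D$, and so does
$Hf=v_t(0)-v_t(t)$. Therefore
\[
  \tilde Q(f)=\tilde N(Hf,f)\leq2\,\mathcal{E}^{1/2}\tilde N(f)^{1/2}
  \leq2\,(\mathcal{E}/E_1)^{1/2}\,\tilde Q(f)^{1/2}\,,
\]
and $\sup_z|u(t,z)-u(0,z)|^2\leq4C\mathcal{E}/E_1$ for all~$t$.
The claim about $u=0$ is Lemma~\ref{Lem.master}\,(ii).

\emph{ad}~(ii).
Now $g=r^2(\eta+dz^2)$, where $\eta$ is the Minkowski metric in
$(t,\mathbf{x})$. Put $M^2:=\omega^2-|\kappa|^2$. As $\omega\notin\R$, we
have $M^2\notin[0,\infty)$. The linearized equations are ordinary
differential equations in~$z$, with coefficients polynomial in the
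covector $(-\omega,\kappa)$. They are covariant under the Lorentz group
of~$\eta$, and hence under its complexification. The same holds for the
boundary conditions, and for the pure gauge modes generated by vector
fields with the same exponential factor. The complex orthogonal group acts
transitively on covectors of a given non-zero square. We may thus replace
$(\omega,\kappa)$ by $(M,0)$.

The perturbation is then independent of~$\mathbf{x}$. Under rotations
of~$\mathbf{x}$ it splits into three parts, each of which is a solution.

The scalar part is radial. As in~(i), its amplitude lies in~$\D$ and
satisfies $Hu=M^2u$. By Lemma~\ref{Lem.positive}, $u=0$, so this part is
pure gauge. By~\eqref{Lie} below, the vector field can be taken
proportional to $e^{-iMt}$.

The vector part is $2r^2\sum_l\mathcal{A}^l\,d\mathbf{x}^l$, where
$\mathcal{A}^1,\mathcal{A}^2$ are one-forms in $(t,z)$. Its equations are
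the Kaluza--Klein Maxwell equations, which say that
$r^4e^{-2a}(d\mathcal{A}^l)_{tz}$ is constant. Since $M\neq0$, the constant
is zero. So $\mathcal{A}^l$ is the differential of a function proportional
to $e^{-iMt}$, and this part is pure gauge as well.

The tensor part is $r^2T_{lm}\,d\mathbf{x}^ld\mathbf{x}^m$ with $T$
trace-free. Each component solves $\Box_gT=0$, that is,
$(r^2T')'+M^2r^2T=0$. It is smooth up to $\pm L$ and vanishes there, and
the pole of $r'/r$ forces $T'(\pm L)=0$. Integration by parts then gives
$\int r^2|T'|^2=M^2\int r^2|T|^2$, whence $T=0$.
\end{proof}

\section{Construction of the stable wormholes}\label{Sec.constr}

\subsection{From a profile to a potential}

As in~\cite{BF}, we prescribe $r(x)$ and read the potential
off~\eqref{static.x}.

\begin{Lemma}\label{Lem.profile}
Let $r\in C^\infty(\R)$ be even, with $r=1+x^4$ near~$0$, $r_{xx}>0$ for
$x\neq0$, and $r_{xx}=\varepsilon x^{-3}$ for large $x>0$, where
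$\varepsilon>0$. Let $K\geq0$ be so small that
\[
  B(x):=1-2K\int_0^xw\,r(w)^{-4}\,dw
\]
has a positive infimum. Then $A:=r^2B$ and
$\phi(x):=\int_0^{|x|}\sqrt{r_{xx}/r}$ define a wormhole satisfying $\HA$
and $\HB$ for some $W\in C^\infty(\R)$.
\end{Lemma}
\begin{proof}
The first two equations in~\eqref{static.x} hold, and the third defines
$W$ as an even smooth function of~$x$. Near $x=0$, both $W$ and
$\phi=\sqrt3\,x^2+\dots$ are analytic in~$x^2$.

For large~$x$ we have $r=c_1x+c_2+\varepsilon/(2x)$ with $c_1>0$.
Put $\tau:=1/x$. Then $\tau r$ and $r_x$ are smooth and positive up to
$\tau=0$, and
\[
  B_\tau=\frac{2K\tau}{(\tau r)^4}\,,\qquad
  \phi_\tau=-\sqrt{\frac{\varepsilon}{\tau r}}\,,\qquad
  z_\tau=-\frac1{B(\tau r)^2}\,.
\]
This gives~$\HB$. It also shows that
$2W=3Br_x^2+Brr_{xx}+B_xrr_x-K/r^2$ is smooth up to $\tau=0$.
Now $\phi$ has a non-zero derivative with respect to $x^2$ at $x=0$, with
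respect to $x$ on $(0,\infty)$, and with respect to $\tau$ at $\tau=0$.
So $W$ is a smooth function of~$\phi$ on the compact interval
$[0,\phi(\infty)]$, and we extend it smoothly to~$\R$. The scalar equation
holds for $x\neq0$ by the Bianchi identity, and at $x=0$ by continuity.
\end{proof}

\subsection{The choice of the profile}

Put $m:=rr_{xx}/r_x^2$, so that $\mu=Am$. With $p:=\mu y'$, the equation
$Hy=Ey$ becomes
\begin{equation}\label{system}
  y_x=\frac{p}{A^2m}\,,\qquad p_x=-(E+G)\,m\,y\,,\qquad
  G=KB+\frac{K^2x^2}{r^4}\,.
\end{equation}

\begin{Proposition}\label{Prop.example}
There is a profile $r$ as in Lemma~\ref{Lem.profile} for which $\HC$ holds
for all sufficiently small $K\geq0$.
\end{Proposition}
\begin{proof}
Let $x_*:=3^{-1/4}$. We take $r=1+x^4$ for $|x|\leq x_1$, where
$x_1\in(x_*,1)$ will be fixed below.

\emph{Step 1: the inner solution.}
For $r=1+x^4$ we have $m=\frac34(x^{-4}+1)$. The second-order equation
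for~$y$ is invariant under $x\mapsto-x$, and has a regular singular point
at~$0$ with exponents $0$ and~$5$. As $5$ is odd, the Frobenius method
gives a unique even analytic solution $y(x;E)$ with $y(0;E)=1$. It depends
analytically on $(E,K)$, and the corresponding $p(x;E)$ is odd and
meromorphic near $x=0$.

Let $K=0$, so that $A=r^2$ and $G=0$. Expand $y=1+EY+O(E^2)$ and
$p=EP_1+E^2P_2+O(E^3)$. The odd primitive of~$m$ is
\[
  s:=x-\frac r{r_x}=\frac{3x^4-1}{4x^3}\,.
\]
By~\eqref{system}, $P_1=-s$, $Y_x=-s/(r^4m)$ and $(P_2)_x=-mY$. Hence
\[
  (P_2+sY)_x=-\frac{s^2}{r^4m}=-\frac{(1-3x^4)^2}{12x^2(1+x^4)^5}\,.
\]
Since $P_2+sY$ is odd and $s(x_*)=0$, we find
\[
  12\,P_2(x_*)=\frac1{x_*}
  +\int_0^{x_*}\Big(1-\frac{(1-3x^4)^2}{(1+x^4)^5}\Big)\frac{dx}{x^2}>0\,.
\]
Apply the implicit function theorem to $p/E=-s+EP_2+O(E^2)$ at
$(x,E)=(x_*,0)$. For $x_1$ slightly larger than~$x_*$ we have $s(x_1)>0$.
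Then $p(x_1;\cdot)$ vanishes at~$0$ and at a point $E_*>0$, with
\begin{equation}\label{signs}
  p_E(x_1;0)<0<p_E(x_1;E_*)\,,
\end{equation}
and $E_*\to0$ as $x_1\downarrow x_*$.

\emph{Step 2: the outer solution.}
Keep $K=0$. Continue $r$ beyond $x_1$ as a $C^1$ function with
$r_{xx}=\varepsilon x^{-3}$. With $(y,p)=(v,\varepsilon q)$, the
system~\eqref{system} on $(x_1,\infty)$ reads
\begin{equation}\label{outer}
  v_x=\frac{\varepsilon}{A^2m}\,q\,,\qquad
  q_x=-(E+G)\,\frac m\varepsilon\,v\,.
\end{equation}
Here $\varepsilon/(A^2m)=x^3r_x^2/r^5$ and $m/\varepsilon=r/(x^3r_x^2)$.
These functions make sense for $\varepsilon=0$ too. They are positive and
$O(x^{-2})$, uniformly in $x_1\in[x_*,1]$ and $\varepsilon\in[0,1]$, and
they depend continuously on~$\varepsilon$ in $L^1(x_1,\infty)$.

Let $(v,q)$ be the solution which tends to $(0,-1)$ as $x\to\infty$. It is
entire in~$E$, and it depends continuously on the coefficients in~$L^1$,
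uniformly in~$x$ and locally uniformly in~$E$. By the uniform $L^1$ bounds
there is $E_0>0$, independent of $x_1$ and~$\varepsilon$, such that for
$E\in[-E_0,E_0]$
\begin{equation}\label{nodeless}
  y\geq\tfrac12\ \mbox{ on }[0,x_1]\,,\qquad
  q\leq-\tfrac12\ \mbox{ on }[x_1,\infty)\,.
\end{equation}
In particular $v>0$ on $[x_1,\infty)$. We fix $x_1$ so that $E_*<E_0$.

\emph{Step 3: matching.}
The two solutions are proportional at $x_1$ exactly when
\[
  D(E):=(p\,v-\varepsilon\,y\,q)\big|_{x=x_1}
\]
vanishes. For $\varepsilon=0$, the function $D$ has zeros at $0$
and~$E_*$, and the signs of $D_E$ there are given by~\eqref{signs}.
So for small $\varepsilon>0$ it has real zeros $E_1$ near~$0$ and $E_2$
near~$E_*$, and $D_E<0$ on an interval containing $0$ and~$E_1$.
At $E=0$ we have $y=1$, $p=0$ and $q=-1$, so $D(0)=\varepsilon>0$. Hence
\begin{equation}\label{zeros}
  0<E_1<E_2<E_0\,,\qquad D_E(E_1)<0<D_E(E_2)\,.
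\end{equation}

Fix such an~$\varepsilon$. On $[x_1,x_1+d]$ we replace $r_{xx}$ by a convex
combination of $12x^2$ and $\varepsilon x^{-3}$, formed with a cut-off
function, so that $r$ becomes smooth. Its even extension is then as in
Lemma~\ref{Lem.profile}. We also allow $K>0$. As $(d,K)\to0$, the
coefficients of~\eqref{outer} converge in~$L^1$ and the inner solution
converges. Therefore~\eqref{zeros} persists for small $d$ and~$K$, and so
does~\eqref{nodeless} with $\frac14$ in place of~$\frac12$.

\emph{Step 4: verification of $\HC$.}
Continue $y(\cdot\,;E)$ to an even smooth solution on $[-L,L]$. The
Wronskian $D$ can be evaluated at any $x\geq x_1$, and at infinity it gives
$D(E)=\varepsilon\,y|_{z=L}$. Thus $y_j:=y(\cdot\,;E_j)$ lies in~$\D$.
By~\eqref{nodeless}, $y_j=k_jv$ for $x\geq x_1$ with a constant $k_j>0$.
So $y_j>0$ on $(-L,L)$, and $p|_{z=L}=-\varepsilon k_j$ at $E=E_j$.
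The odd function $p\,y_E-y\,p_E$ has $z$-derivative $\mu y^2$.
By~\eqref{parts},
\[
  N(y_2)=2\,(p\,y_E)\big|_{z=L}=-2k_2\,D_E(E_2)<0\,.\qedhere
\]
\end{proof}

Theorem~\ref{Thm.stable} now follows from Lemma~\ref{Lem.profile} and
Propositions~\ref{Prop.stable} and~\ref{Prop.example}, since $K=0$ gives
$B=1$, that is, $c=0$.

\section{Monotone scalar fields}\label{Sec.monotone}

In this section we drop $\HB$ and write $I=(z_-,z_+)$, possibly unbounded.
Fix $z_0\in(0,z_+)$, and let $\mathcal{X}$ be the completion of
$C_0^\infty([z_0,z_+))$ in the norm given by
$\int_{z_0}^{z_+}\mu\,(|f'|^2+|f|^2)$. We say that a perturbation has
\emph{finite energy and satisfies the Dirichlet condition} at~$z_+$ if
$u(t,\cdot)\in\mathcal{X}$. The definition at~$z_-$ is analogous.

\begin{proof}[Proof of Theorem~\ref{Thm.unstable}]
Since $K>0$, \eqref{static} shows that $c'$ vanishes on no interval.
By~\eqref{identities}, therefore,
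\[
  0<G(z)<G_0:=G(0)\qquad\mbox{for } z\neq0\,.
\]
For $\sigma\geq G_0$ put $V:=\sigma-G$. The equation $Hf=-\sigma f$ is
$(\mu f')'=\mu Vf$. Set $\Theta:=\mu f'+Ve^{2a}f/b'$.
By~\eqref{identities}, the equation is equivalent for $z\neq0$ to
\begin{equation}\label{regular}
\begin{aligned}
  f'&=\frac{b'}{\phi'^2}\,\big(e^{-2a}b'\,\Theta-Vf\big)\,,\\
  \Theta'&=e^{2a}(V+4c'^2)f+\frac V{\phi'^2}\,\big(b'\Theta-e^{2a}Vf\big)\,.
\end{aligned}
\end{equation}
This system has smooth coefficients on all of~$I$, and $f'/b'$ is smooth
for each of its solutions.

For $\sigma>G_0$, the form $\int_{z_0}^{z_+}\mu(f'^2+Vf^2)$ is bounded and
coercive on~$\mathcal{X}$. Its minimizer $f_+$ under the constraint
$f(z_0)=1$ is non-negative, solves the equation, and depends continuously
on~$\sigma$. For $z\geq z_0$ it satisfies
\[
  -(\mu f_+f_+')(z)=\int_z^{z_+}\mu\,(f_+'^2+Vf_+^2)>0\,.
\]
Continue it to~$I$ by~\eqref{regular}. Since $V>0$, the inequalities
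$f_+>0>f_+'$ propagate backwards to all of $(0,z_+)$. Hence $f_+(0)>0$,
and $F_+(\sigma):=\Theta_+(0)/f_+(0)$ is continuous on $(G_0,\infty)$.
We claim that
\begin{equation}\label{claim}
  F_+(\sigma)<0\ \mbox{ for $\sigma$ near $G_0$}\,,\qquad
  F_+(\sigma)>0\ \mbox{ for large $\sigma$}\,.
\end{equation}

Suppose that $F_+\geq0$ along a sequence $\sigma\downarrow G_0$. Normalize
the data at $z=0$ to unit length and pass to a convergent subsequence.
We obtain a non-zero solution of~\eqref{regular} for $\sigma=G_0$, with
$\Theta(0)\geq0$ and with $f\geq0\geq f'$ on $(0,z_+)$. Necessarily
$f(0)>0$. Thus $\mu f'$ is non-positive and strictly increasing for small
$z>0$. Now $V=O(z^2)$ and $b''(0)=\phi'(0)^2>0$, so
$\Theta(0)=\lim_{z\downarrow0}\mu f'<0$, a contradiction.

Suppose next that $F_+\leq0$ along a sequence $\sigma\to\infty$. Put
$\zeta:=\sigma^{1/2}z$ and
$\vartheta:=\sigma^{-3/2}\phi'(0)^2e^{-2a(0)}\,\Theta$. The coefficients
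of~\eqref{regular} then converge, locally uniformly in~$\zeta$, to those of
\[
  f_\zeta=\zeta(\zeta\vartheta-f)\,,\qquad
  \vartheta_\zeta=\zeta\vartheta-f\,.
\]
The solutions $(f,\vartheta)$ of this system are spanned by
$e^{-\zeta}(\zeta+1,1)$ and $e^{\zeta}(\zeta-1,1)$. Normalizing
$(f,\vartheta)$ at $\zeta=0$ as before, we obtain a non-zero solution with
$\vartheta(0)\leq0$ and $0\leq f\leq f(0)$ for $\zeta>0$. The last
condition makes it a positive multiple of $e^{-\zeta}(\zeta+1,1)$, again a
contradiction. This proves~\eqref{claim}.

Define $F_-$ in the same way from the end~$z_-$. The reflection
$z\mapsto-z$ changes the sign of~$\Theta$, so $F_-$ obeys the inequalities
opposite to~\eqref{claim}. Hence the graphs of $F_+$ and $F_-$ meet at
some $\sigma=\lambda^2>G_0$, where $\lambda>0$. There $f_+$ and $f_-$ are
proportional. It remains to apply Lemma~\ref{Lem.master}\,(iii) to
$u=e^{\lambda t}f_+$. The perturbation is not pure gauge because $u\neq0$.
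\end{proof}

\section{Remarks and open questions}\label{Sec.rem}

In Theorem~\ref{Thm.stable}, small $K>0$ means that the throat is large
compared with the anti-de Sitter radius. The area has a minimum of fourth
order at the throat, as~\eqref{static.x} requires when $\phi'$ has a simple
zero there. We do not know whether a radially stable wormhole
of~\eqref{EKG} can have flat ends. By Theorem~\ref{Thm.unstable}, its
scalar field would need a critical point.

Part~(ii) of Theorem~\ref{Thm.stable} excludes exponentially growing modes
only. It says nothing about real frequencies. In particular, on the cone
$\omega^2=|\kappa|^2$ our reduction fails, and a formal computation
suggests that solutions growing linearly in~$t$ occur there.

The proof of part~(ii) uses the Lorentz symmetry of the slices
$z=\mathrm{const}$ to separate the phantom field from the gravitational
waves. This symmetry is lost for $K>0$. Whether some spherical wormhole is
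stable in every multipole thus remains open, as do all nonlinear questions.

\appendix
\section{The linearized equations}

For a metric $\tilde g+r^2\gamma$, where $\tilde g$, $r$ and $\phi$ depend
on $(t,z)$, the system~\eqref{EKG} implies
\begin{equation}\label{2d}
\begin{gathered}
  (\nabla^2r-r\,d\phi\otimes d\phi)^\circ=0\,,\qquad
  r\Box r+|\nabla r|^2=K+2r^2W\,,\\
  \mathrm{div}(r^2\nabla\phi)=r^2W_\phi\,.
\end{gathered}
\end{equation}
All operations refer to~$\tilde g$, and ${}^\circ$ denotes the trace-free
part. The first line is equivalent to the $(t,z)$-block of the equation for
the Einstein tensor. By the Bianchi identity, the remaining component
follows from~\eqref{2d} wherever $dr\neq0$. The same is true of the
linearizations about a solution.

\begin{proof}[Proof of Lemma~\ref{Lem.master}]
A vector field $X=X^t\partial_t+X^z\partial_z$ generates
\begin{equation}\label{Lie}
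\begin{gathered}
  \delta\phi=\phi'X^z\,,\qquad\beta=b'X^z\,,\qquad
  \delta g_{zz}=2e^a(e^aX^z)'\,,\\
  \delta g_{tz}=e^{2a}\big(X^z_t-(X^t)'\big)\,,\qquad
  \delta g_{tt}=-2e^{2a}(X^t_t+a'X^z)\,.
\end{gathered}
\end{equation}
So $u$ is gauge invariant. On each side of the throat we can reach the
gauge $\delta\phi=\delta g_{tz}=0$ used in~\cite{CPS}. In that gauge
$\beta=e^cu$. Write
\[
  \delta g_{tt}=-2e^{2a}\nu\,,\qquad\delta g_{zz}=2e^{2a}\alpha\,,\qquad
  j:=\beta'-c'\beta-b'\alpha\,.
\]
The linearization of~\eqref{2d} is
\begin{align}
  j_t&=0\,,\label{l1}\\
  \beta_{tt}+\beta''-2c'\beta'-b'(\nu+\alpha)'&=0\,,\label{l2}\\
  -\beta_{tt}+\beta''+4b'\beta'+b'(\nu-\alpha)'
  -2(b''+2b'^2)\alpha+2Ke^{2c}\beta&=0\,,\label{l3}\\
  (2\beta+\nu-\alpha)'-2(\phi''/\phi'+2b')\alpha&=0\,.\label{l4}
\end{align}
By~\eqref{static}, the left-hand sides of \eqref{l2} and~\eqref{l3} add up
to $2(j'+2b'j)$. Hence $r^2j$ is constant on each side, a first integral
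known from~\cite{GGS,CPS}.

Next, eliminate $\nu$ from~\eqref{l3} by means of~\eqref{l4}, and insert
\[
  b'\alpha=e^cu'-j\,,\qquad
  \beta''+2b'\beta'=e^c\big(u''+2a'u'+(c'^2-Ke^{2c})u\big)\,.
\]
Given~\eqref{l4}, equation~\eqref{l3} is then seen to be equivalent to
\begin{equation}\label{master}
  u_{tt}+Hu=-2e^{-c}\,j\,\big(\log|\phi'/b'|\big)'\,.
\end{equation}

\emph{ad}~(i).
Differentiate~\eqref{master} in~$t$ and use~\eqref{l1}.

\emph{ad}~(ii).
The function $\phi'/b'$ has a pole at~$0$, so it is constant on neither
side. Thus $u=0$ and~\eqref{master} give $j=0$. Then $\beta=\alpha=0$, and
$\nu=\nu(t)$ by~\eqref{l4}. Hence, on each side, the original perturbation
has the form~\eqref{Lie}. Integrating the formulae for $\delta g_{zz}$ and
$\delta g_{tz}$ in~$z$ shows that $X$ is smooth up to $z=0$ from either
side. Being bounded near the simple zero of~$\phi'$, the quotient
$X^z=\delta\phi/\phi'$ is smooth across it. By~\eqref{Lie}, so are both
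derivatives of~$X^t$. The jump of $X^t$ is therefore a constant, and we
remove it by adding a multiple of the Killing field $\partial_t$ on one side.

\emph{ad}~(iii).
Put $\delta\phi=\delta g_{tz}=0$, $\beta:=e^cu$ and $\alpha:=e^cu'/b'$, and
define $\nu$ by~\eqref{l4} with $\nu(t,0)=0$. These functions are smooth,
and $j=0$. Hence \eqref{l1} and~\eqref{master} hold, and with them
\eqref{l3} and~\eqref{l2}. The last Einstein equation holds for $z\neq0$ by
the Bianchi identity. All equations extend to $z=0$ by continuity.
\end{proof}

\end{document}
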